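\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\bsl}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{First moments of Rankin--Selberg convolutions on $\GL(2)$ by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

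\begin{abstract}
We give a short proof of the exact formula of Hoffstein, Lee and Nastasescu for the first
moment of the Rankin--Selberg convolutions of a fixed holomorphic cusp form, Maass cusp form or
Eisenstein series with the Maass forms of arbitrary level. The moment is read off from the product
of the fixed form with an Eisenstein series, and the terms of the formula are those obtained by
multiplying the two Fourier expansions. No trace formula, Kloosterman sum, additive twist or
hypergeometric transformation is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of the first moment formula of Hoffstein, Lee and Nastasescu
\cite[Theorems 1.3 and 1.4]{HLN20}. For an automorphic form $\phi$ of level $N$, and an orthonormal
basis $\{u_j\}$ of Maass cusp forms whose level $M$ is a multiple of $N$, their formula evaluates
\[
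\sum_j \frac{h(r_j)}{\cosh(\pi r_j)}\rho_j(n)\cL(s,\phi\times\overline{u_j})
+\text{ (Eisenstein contribution)}
\]
as a main term plus inverse Mellin transforms of shifted Dirichlet series. Their proof follows the
method of Goldfeld and Zhang \cite{GZ99}, on which \cite{Nel13} is also based. It applies the
Bruggeman--Kuznetsov formula, Weil's bound, and the functional equation of the additive twists of
$\phi$. Three kernels result. These are identified with hypergeometric functions and transformed,
range by range, into their final shape.

We start from the Rankin--Selberg integral instead. Up to gamma factors,
$\cL(s,\phi\times\overline{u_j})$ is the coefficient of $u_j$ in the product of $\phi$ with an
Eisenstein series $E$. The moment is therefore an integral of the $n$th Fourier coefficient
$\sum_{m+l=n}\phi_m(y)E_l(y)$ of this product (Proposition~\ref{prop:unfold}), and this sum already
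has the shape of the answer:
\[
\begin{array}{c|ccccc}
\text{terms of the sum} & m=n & m>n & 0<m<n & m=0 & m<0\\ \hline
\text{term of the formula} & M(s) & L_1^+(s) & L_1^-(s) & M^\pm(s) & L_2(s)
\end{array}
\]
When $\phi$ is holomorphic, $\phi_m$ is an exponential, and one Mellin transform puts each term in
its final form (Lemma~\ref{lem:exp}). When $\phi$ is a Maass form, we observe that the integral in
question depends on the weight of the Whittaker functions only through a constant factor, so that
it can be copied from the holomorphic case (Lemma~\ref{lem:weight}).

The closest earlier work is that of Hoffstein and Lee \cite{HL14}, who proved the formula for
holomorphic $\phi$ of even weight and square-free level without the Kuznetsov or Voronoi formulas.
They use the same product, but reach it through the meromorphic continuation and spectral expansion
of the shifted Dirichlet series, an extension of the main result of \cite{HH16}. Here that series
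occurs only where it converges absolutely. Several of our other ingredients are also borrowed.
Fourier coefficients of a Rankin--Selberg kernel were computed in this way by Gross and Zagier
\cite{GZ86}. Pairing a product with a Poincar\'e series goes back to Selberg \cite{Sel65}; see also
\cite{Jut96}. Choosing that series by Kontorovich--Lebedev inversion, in order to obtain an exact
moment formula, is the method of Kwan \cite{Kwa21} for $\GL(3)\times\GL(2)$. We remove growth at
the cusps as in \cite{Zag81}. The use of a derivative to separate positive from negative Fourier
coefficients is a familiar device; compare the one-sided Rankin--Selberg theory in \cite{LRS09}.

\begin{remark}
The automorphic input is Parseval's formula and the classical theory of Eisenstein series. We do
not need $\phi$ to be a newform or a Hecke eigenform. We also use $h$ only in the strip
$|\Im r|\le\frac12+\epsilon$ specified in \cite[\S1.3]{HLN20}, whereas the contours in
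\cite[\S3.2]{HLN20} require a strip wider than $|\Im r|\le1$.
\end{remark}

\begin{remark}
The upper bounds and the applications in \cite{HLN20} are deduced from the exact formula. We do
not revisit them.
\end{remark}

\subsection{Preliminaries}
We write $e(x)=e^{2\pi ix}$, $\sigma=\Re s$ and $\eta=s-\frac12$. A gamma function containing
$\pm$ stands for the product over all choices of sign, so that
$\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b)$.

Let $\xi$ be a character modulo $N$, induced by a primitive character $\xi_*$ modulo $R$, and let
$N\mid M$. The form $\phi$ has level $N$ and character $\xi$. It is either a holomorphic cusp form
of weight $k\ge1$,
\[
\phi(z)=\sum_{m\ge1}C(m)m^{\nu}e(mz),\qquad \nu=\tfrac{k-1}2,
\]
or a Maass form of weight $k=0$ and type $\nu$,
\[
\phi(z)=c^+y^{\frac12+\nu}+c^-y^{\frac12-\nu}+\sum_{m\ne0}C(m)\sqrt y\,K_\nu(2\pi|m|y)e(mx).
\]
The Maass form is either cuspidal, so that $|\Re\nu|<\frac12$, or an Eisenstein series with
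$\nu\in i\R$ as in \cite[\S4]{HLN20}. In the holomorphic case we put $c^\pm=0$, and $C(m)=0$ for
$m<0$. In every case $\sum_{0<|m|\le X}|C(m)|\ll X^{1+\epsilon}$.

We shall use the following standard Mellin transforms of Bessel and Whittaker functions
\cite[\S13.23]{DLMF}, \cite[6.576.4]{GR}. Each holds wherever its left side converges absolutely.
\begin{gather}
\int_0^\infty \frac{e^{-t}I_u(t)}{(2t)^{v}}\frac{dt}t
=\frac{\Gamma(u-v)\Gamma(\frac12+v)}{\sqrt\pi\,\Gamma(1+u+v)},\qquad
\int_0^\infty \frac{e^{-t}K_u(t)}{(2t)^{v}}\frac{dt}t
=\frac{\sqrt\pi\,\Gamma(-v\pm u)}{\Gamma(\frac12-v)},\label{e:IK}\\
\int_0^\infty e^{-\frac t2}W_{\kappa,\beta}(t)t^a\frac{dt}t
=\frac{\Gamma(\frac12+a\pm\beta)}{\Gamma(1+a-\kappa)},\qquad
\int_0^\infty e^{\frac t2}W_{-\kappa,\beta}(t)t^a\frac{dt}t
=\frac{\Gamma(\frac12+a\pm\beta)\Gamma(\kappa-a)}{\Gamma(\frac12+\kappa\pm\beta)},\label{e:W}\\
\int_0^\infty t^{a+\delta-\frac12}K_b(t)K_c(t)\,dt=\frac{2^aG_\delta(a;b,c)}{\Gamma(\frac12+a+\delta)},
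\qquad G_\delta(a;b,c)=2^{\delta-\frac52}\,\Gamma\Big(\frac{\frac12+\delta+a\pm b\pm c}2\Big).
\label{e:KK}
\end{gather}

\subsection{The spectrum of $L^2(\Gamma_0(M)\bsl\HH)$}
Let $\Gamma=\Gamma_0(M)$, and let $\langle\,,\rangle$ be the inner product on $\Gamma\bsl\HH$ for
the measure $dx\,dy/y^2$. Let $\{u_j\}$ be an orthonormal basis of Maass cusp forms, with eigenvalues
$\frac14+r_j^2$, and let $E_\fa(z,w)$ be the Eisenstein series at the cusp $\fa$. For $m\ne0$ their
$m$th Fourier coefficients are written
\[
\rho_j(m)\sqrt y\,K_{ir_j}(2\pi|m|y)\qquad\text{and}\qquad
\tau_\fa(w,m)\sqrt y\,K_{w-\frac12}(2\pi|m|y).
\]
We measure growth by $Y=\max_{\gamma\in\SL_2(\Z)}\Im\gamma z$. If $f_1,f_2\ll Y^{\frac12-\epsilon}$
are continuous on $\Gamma\bsl\HH$ and $\langle 1,f_2\rangle=0$, then Parseval's formula
\cite[Theorem 7.3]{Iwa02} states that, with absolute convergence,
\begin{equation}\label{e:parseval}
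\langle f_1,f_2\rangle=\sum_j\langle f_1,u_j\rangle\langle u_j,f_2\rangle
+\sum_\fa\frac1{4\pi}\int_{-\infty}^\infty\langle f_1,E_\fa(\cdot,\tfrac12+ir)\rangle
\langle E_\fa(\cdot,\tfrac12+ir),f_2\rangle\,dr.
\end{equation}

\subsection{First moments}\label{ss:first}
Fix $n\ge1$ and $\frac12<A<\frac32$. The test function $h(r)$ is even, holomorphic and
$O((1+|r|)^{-2-\epsilon})$ in $|\Im r|\le A$, and $h(\pm i/2)=0$. Put
$L^{(M)}(2s,\xi)=\prod_{p\nmid M}(1-\xi(p)p^{-2s})^{-1}$ and, for $\sigma>1$,
\[
\cL(s,\phi\times\overline{u_j})=L^{(M)}(2s,\xi)\sum_{m\ge1}\frac{C(m)\overline{\rho_j(m)}}{m^s}.
\]
Define $\cL_\fa(s,ir;\phi)$ in the same way, with $\tau_\fa(\frac12+ir,m)$ in place of $\rho_j(m)$.
The first moment is
\begin{equation}\label{e:K}
K(s;h)=\sum_j\frac{h(r_j)}{\cosh(\pi r_j)}\rho_j(n)\cL(s,\phi\times\overline{u_j})
+\sum_\fa\frac1{4\pi}\int_{-\infty}^\infty\frac{h(r)}{\cosh(\pi r)}
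\tau_\fa(\tfrac12+ir,n)\cL_\fa(s,ir;\phi)\,dr.
\end{equation}

The convergence of \eqref{e:K} is left implicit in \cite{HLN20}, so we make its meaning precise.
Call $h$ \emph{damped} if $h(r)\ll e^{-c|r|^2}$ in the strip for some $c>0$. For such $h$ we shall
see that \eqref{e:K} converges absolutely for $\sigma>1$ and continues meromorphically to
$\sigma\ge\frac12$. As in \cite{HLN20}, $K(s;h)$ denotes the continuation. For cuspidal $\phi$ it
is still given by \eqref{e:K}. For general $h$ we prove that
\begin{equation}\label{e:limit}
K(s;h)=\lim_{c\to0^+}K\big(s;h(r)e^{-cr^2}\big)
\end{equation}
exists and has the value stated below. By dominated convergence, this limit is the sum \eqref{e:K}
whenever that sum converges absolutely and either $\sigma>1$ or $\phi$ is cuspidal. The limit is
meromorphic, so for $A>1$ it is also the continuation from $\sigma>1$ computed in \cite{HLN20}.

For $l\ne0$ put
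\begin{equation}\label{e:b}
b(l)=\xi(\sgn l)R^{-2s}\tau(\xi_*)\,\sigma_{1-2s}(|l|;\xi_*,M),
\end{equation}
where $\tau(\xi_*)$ is the Gauss sum and the last factor is the divisor function of \cite{HLN20}.
It vanishes unless $M\big/\big(R\prod_{p\mid M,\,p\nmid R}p\big)$ divides $l$. Otherwise, with
$a_p=\ord_pl$, it equals
\begin{equation}\label{e:sigma}
\prod_{p\nmid M}\Big\{\sum_{j=0}^{a_p}p^{j(1-2s)}\overline{\xi_*}(p)^{a_p-j}\Big\}
\prod_{p\mid M}p^{a_p(1-2s)}
\prod_{\substack{p\mid M\\ p\nmid R}}
\Big\{\Big(1-\frac1p\Big)\sum_{j=0}^{a_p-\ord_pM}\big(\overline{\xi_*}(p)p^{2s-1}\big)^j
-\frac{\xi_*(p)}{p^{2s}}\Big\}.
\end{equation}
The test function enters through two functionals, which act on functions of $u$:
\[
\cH[f]=\frac4{2\pi i}\int_{(A)}\frac{h(u/i)u}{\cos\pi u}f(u)\,du,\qquad
\cH_0[f]=\frac1{\pi^2}\int_{-\infty}^\infty h(r)r\tanh(\pi r)f(ir)\,dr.
\]
Choose $\sigma_v$ with $\max(\sigma,1-\sigma)<\sigma_v<A$, and put
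\begin{align*}
\cG_{\alpha,\beta}(u,v)&=\frac{\Gamma(u-v)\Gamma(\frac12+\alpha+v\pm\beta)}{\Gamma(1+u+v)},\\
S(u)&=\frac1{2\pi i}\int_{(\sigma_v)}\cG_{\nu,\eta}(u,v)\,n^v
\sum_{l\ge1}\frac{C(n+l)(n+l)^\nu b(-l)}{l^{1-s+\nu+v}}\,dv,\\
\Lambda(s)&=\delta_{\xi=1_N}(2\pi)^{4s-2}\zeta(2-2s)M^{1-2s}\prod_{p\mid M}(1-p^{-1})\,
\frac{C(n)}{n^{1-s}}.
\end{align*}

\begin{theorem}\label{thm:holo}
If $\phi$ is holomorphic and $\frac12\le\sigma<A$, then $K(s;h)=M(s)+L_1^+(s)+L_1^-(s)$, with
\begin{align*}
M(s)&=L^{(M)}(2s,\xi)\frac{C(n)}{n^s}\cH_0[1]
+\Lambda(s)\,\cH_0\Big[\frac{\Gamma(1-s+\nu\pm u)}{\Gamma(s+\nu\pm u)}\Big],\\
L_1^+(s)&=i^k(2\pi)^{2s-1}\,\cH\Big[\frac{S(u)}{\Gamma(s+\nu\pm u)}\Big],\\
L_1^-(s)&=-i^k(2\pi)^{2s}\frac{\cos\pi(s-\nu)}\pi\sum_{l=1}^{n-1}\frac{C(n-l)(n-l)^\nu b(l)}{l^{1-s+\nu}}
\,\cH_0\Big[\frac{B^*(u;l/n)}{\Gamma(s+\nu\pm u)}\Big].
\end{align*}
Here, for small $\epsilon>0$,
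\[
B^*(u;X)=\frac1{2\pi i}\int_{(-\epsilon)}\Gamma(-v\pm u)\Gamma(s+\nu+v)\Gamma(1-s+\nu+v)X^{-v}\,dv.
\]
\end{theorem}

\begin{theorem}\label{thm:maass}
If $\phi$ is a Maass form and $\frac12\le\sigma<A$, then
\[
K(s;h)=M(s)+M^+(s)+M^-(s)+L_1^+(s)+L_1^-(s)+L_2(s),
\]
with
\begin{align*}
M(s)&=L^{(M)}(2s,\xi)\frac{C(n)}{n^s}\cH_0[1]-\frac{\Lambda(s)}{2\sin\pi s}\,
\cH\Big[\frac{\cos\pi(s-u)}\pi\,\frac{\Gamma(1-s+u\pm\nu)}{\Gamma(s+u\pm\nu)}\Big],\\
M^+(s)&=-c^+b(n)n^{s-1-\nu}\,\frac{4^{s-\nu}\pi^{2s-\frac32-\nu}}{\Gamma(\frac12+\nu)}
\cos\pi(s-\nu)\;\cH_0\big[\Gamma(1-s+\nu\pm u)\big],\\
L_1^+(s)&=-(2\pi)^{2s-1}\,\cH\Big[\frac{\cos\pi(s-u)}\pi\,
\frac{\Gamma(1-s-\nu+u)}{\Gamma(s+\nu+u)}\,S(u)\Big],\\
L_1^-(s)&=-(2\pi)^{2s-1}\sum_{m=1}^{n-1}\frac{C(m)b(n-m)}{m^{1-s}}\,\cH\big[F_1(u;m/n)\big],\\
L_2(s)&=(2\pi)^{2s-1}\frac{\cos\pi\nu}\pi\,\cH\Big[\frac1{2\pi i}\int_{(\sigma_v)}
\cG_{-\eta,\nu}(u,v)\,n^v\sum_{m\ge1}\frac{C(-m)b(n+m)}{m^{1-s+v}}\,dv\Big].
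\end{align*}
Here $M^-$ is $M^+$ with $(c^-,-\nu)$ in place of $(c^+,\nu)$, and
\[
F_1(u;x)=\frac1{2\pi i}\int_{(\sigma_v)}\cG_{-\eta,\nu}(u,v)\frac{\cos\pi(s-v)}\pi\,x^{-v}\,dv.
\]
\end{theorem}

Both theorems are identities of meromorphic functions. As in \cite{HLN20}, $F_1$ is defined on
$\sigma=\frac12$ by continuation from the right. When $\sigma\ge1$, the contours in $M^\pm$, and in
$L_1^-$ if $k=1$, are indented so as to continue these terms from $\sigma<1$.

\begin{remark}
In the notation of \cite{HLN20} we have $A=\sigma_u$ and $C(-m)=c_\phi(-1)C_\phi(m)$. The series in
$S(u)$ is $\xi(-1)R^{-2s}\tau(\xi_*)D(v+\frac12,s-\frac12;\phi;n)$. The expressions printed there
are recovered from
\[
\frac1{\Gamma(s+\nu-u)}=\frac{\sin\pi(s+\nu-u)}\pi\Gamma(1-s-\nu+u),\qquad
\frac4{2\pi i}\int_{(0)}h(u/i)u\tan(\pi u)f(u)\,du=-2\pi\cH_0[f].
\]
The factor $\xi(-1)=(-1)^k$ in $L_1^+$ appears in \cite[Lemma 4.5]{HLN20}, but is omitted from the
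statement of Theorem 1.3 there.
\end{remark}

\section{The first moment as a Fourier coefficient}

Until \S\ref{ss:general} the test function is damped.

\subsection{Rankin--Selberg integrals}
For $\sigma>1$ let
\[
E(z)=L^{(M)}(2s,\xi)\sum_{\gamma=\left(\begin{smallmatrix}*&*\\q&d\end{smallmatrix}\right)
\in\Gamma_\infty\bsl\Gamma}\xi(d)\Big(\frac{qz+d}{|qz+d|}\Big)^k(\Im\gamma z)^s
=\sum_{l\in\Z}E_l(y)e(lx).
\]
We recall the classical facts about this series \cite[\S7.2]{Miy89}. It continues meromorphically in
$s$. At each cusp it differs from its constant term by a function which decays exponentially,
together with its derivatives. That constant term is a multiple of $y^{1-s}$, plus
$L^{(M)}(2s,\xi)y^s$ at $\infty$. Poisson summation gives
\begin{equation}\label{e:El}
E_l(y)=\delta_{l=0}L^{(M)}(2s,\xi)y^s+b(l)\,y^s\int_{-\infty}^\infty
\Big(\frac z{|z|}\Big)^k\frac{e(-lx)}{|z|^{2s}}\,dx,
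\end{equation}
where $b(l)=L^{(M)}(2s,\xi)\sum_{M\mid q}q^{-2s}\sum_{d\in(\Z/q\Z)^\times}\xi(d)e(ld/q)$. The factor
multiplying $b(l)$ is
\begin{equation}\label{e:Elexplicit}
\frac{i^k\pi^s|l|^{s-1}}{\Gamma(s-\frac k2\sgn l)}W_{-\frac k2\sgn l,\,\eta}(4\pi|l|y)
\quad(l\ne0),\qquad
\frac{i^k\pi2^{2-2s}\Gamma(2s-1)}{\Gamma(s\pm\frac k2)}\,y^{1-s}\quad(l=0).
\end{equation}
For $l\neq0$ this $b(l)$ agrees with \eqref{e:b}. Indeed, by \cite[Lemma 3.1.3]{Miy89} the sum over
$d$ is
\[
\tau(\xi_*)\sum_{d_1d_2=q/R,\ d_1\mid l}d_1\,\overline{\xi_*}(l/d_1)\,\mu(d_2)\xi_*(d_2).
\]
The sum over $q$ then factors over primes. Only $\ord_pd_2\le1$ contributes, and for $p\mid R$ only
$\ord_pd_1=a_p$, $\ord_pd_2=0$. This gives \eqref{e:sigma}. For $l=0$ the sum over $d$ is
$\delta_{\xi=1_N}\varphi(q)$, so $b(0)=\delta_{\xi=1_N}\zeta(2s-1)M^{1-2s}\prod_{p\mid M}(1-p^{-1})$.
By the functional equation of $\zeta$,
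\begin{equation}\label{e:Lambda}
\Lambda(s)=2(2\pi)^{2s-1}\sin(\pi s)\Gamma(2s-1)\,b(0)\,C(n)n^{s-1}.
\end{equation}

Write $y^{k/2}\phi=\sum_m\phi_m(y)e(mx)$, and
$\cP f=\sum_{\gamma\in\Gamma_\infty\bsl\Gamma}f(\gamma z)$ for $f$ of period $1$. The index $\delta$
takes the value $0$ if $\phi$ is holomorphic, and the values $0,1$ if $\phi$ is a Maass form. We
write $\avg_\delta$ for the average over these values. For large $\sigma$ put
\[
\Theta_\delta=L^{(M)}(2s,\xi)\,\cP\Big(y^s\sum_{m\ne0}(2\pi my)^\delta\phi_m(y)e(mx)\Big).
\]
The automorphy of $\phi$, and the $\SL_2(\R)$-invariance of the bracket $y^2(f_xg_y-f_yg_x)$, give
\begin{equation}\label{e:Theta}
\Theta_0=y^{k/2}\phi E-L^{(M)}(2s,\xi)\sum_\pm c^\pm E_\infty(z,s+\tfrac12\pm\nu),\qquad
\Theta_1=\frac{y^2}{is}\big(\partial_x\phi\,\partial_yE-\partial_y\phi\,\partial_xE\big).
\end{equation}
These formulas continue $\Theta_\delta$ in $s$. If $\phi$ is cuspidal, $\Theta_\delta$ decays
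rapidly. In any case the terms $y^{s+\frac12\pm\nu}$ at $\infty$ cancel, so that
$\Theta_\delta\ll Y^{\frac32-\sigma+\epsilon}$, locally uniformly in $s$ away from poles.

Unfolding gives
\[
\langle\Theta_\delta,u_j\rangle=Z_\delta(s,ir_j)\,L^{(M)}(2s,\xi)
\sum_{m\ne0}(\sgn m)^\delta\frac{C(m)\overline{\rho_j(m)}}{|m|^s},
\]
where, by \eqref{e:IK} in the holomorphic case and \eqref{e:KK} in the Maass case, respectively,
\begin{equation}\label{e:Z}
Z_0(s,u)=\frac{\sqrt\pi\,\Gamma(s+\nu\pm u)}{(4\pi)^{s+\nu}\Gamma(s+\frac k2)}
\qquad\text{and}\qquad
Z_\delta(s,u)=\frac{G_\delta(\eta;\nu,u)}{\sqrt2\,\pi^s\Gamma(s+\delta)}.
\end{equation}
Averaging over $\delta$ removes the negative $m$:
\begin{equation}\label{e:RS}
\cL(s,\phi\times\overline{u_j})=\avg_\delta\frac{\langle\Theta_\delta,u_j\rangle}{Z_\delta(s,ir_j)}.
\end{equation}
The same holds for $\cL_\fa$, with $E_\fa(\cdot,\frac12+ir)$ in place of $u_j$. By continuation,
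these identities are valid for $\sigma>1$, and for all $s$ if $\phi$ is cuspidal.

\subsection{A Poincar\'e series}
For $\sigma>0$ the function
\[
g_\delta(u)=\frac{h(u/i)}{\cos(\pi u)Z_\delta(s,u)}
\]
is even, holomorphic and of Gaussian decay in $|\Re u|\le A$. Here we have used $h(\pm i/2)=0$. The
next lemma is the Kontorovich--Lebedev inversion formula for $g_\delta$.

\begin{lemma}\label{lem:psi}
For $t>0$ we have
\begin{equation}\label{e:psi}
\psi_\delta(t):=\frac12\cH\Big[\frac{I_u(t)}{Z_\delta(s,u)}\Big]
=\cH_0\Big[\frac{K_u(t)}{Z_\delta(s,u)}\Big]\ll\min(t^A,e^{-t}),
\end{equation}
and $\int_0^\infty\psi_\delta(t)K_w(t)\,dt/t=g_\delta(w)$ for $|\Re w|<A$.
\end{lemma}

\begin{proof}
Poisson's integral for $I_u$ gives $I_u(t)\ll e^{2|u|}I_{\Re u}(t)$ for $0\le\Re u\le A$. Also
$|K_{ir}(t)|\le K_0(t)$ for real $r$. These bounds justify the shifts of the $u$-contour and the
interchanges with the $u$-integral, both here and in \S\ref{s:proof}. To obtain the second
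expression in \eqref{e:psi}, move the line to $\Re u=0$ and use evenness together with
$I_{-u}-I_u=\frac2\pi\sin(\pi u)K_u$. The first expression gives the bound for $t\le1$, and the
second gives it for $t\geq1$.

By Bessel's equation, $t(I_u'K_w-I_uK_w')$ has derivative $(u^2-w^2)I_uK_w/t$. It tends to $0$ at
$t=0$ and to $1$ at $t=\infty$. Hence
\[
\int_0^\infty\psi_\delta(t)K_w(t)\frac{dt}t=\frac1{\pi i}\int_{(A)}\frac{g_\delta(u)u}{u^2-w^2}\,du
=\frac1{2\pi i}\Big(\int_{(A)}-\int_{(-A)}\Big)\frac{g_\delta(u)u}{u^2-w^2}\,du=g_\delta(w).\qedhere
\]
\end{proof}

The products in \eqref{e:Theta} have $n$th Fourier coefficient $\sum_{m+l=n}[\phi_m,E_l]_\delta$,
where
\[
[\phi_m,E_l]_0=\phi_mE_l,\qquad [\phi_m,E_l]_1=\frac{2\pi y^2}s\,(m\,\phi_mE_l'-l\,\phi_m'E_l).
\]

\begin{proposition}\label{prop:unfold}
The moment \eqref{e:K} converges absolutely for $\sigma>1$, and continues meromorphically to
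$\sigma>\max(0,1-A)$. If $\phi$ is cuspidal, the continuation is given by \eqref{e:K}. For
$\frac12<\sigma<A$,
\begin{equation}\label{e:Km}
K(s;h)=\sum_{m\in\Z}\cK_m,\qquad
\cK_m=\avg_\delta\int_0^\infty[\phi_m,E_{n-m}]_\delta\;\psi_\delta(2\pi ny)\,\frac{dy}{y^{3/2}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $P_\delta=\cP\big(\sqrt y\,\psi_\delta(2\pi ny)e(-nx)\big)$. By \eqref{e:psi} and comparison
with $E_\infty(z,\frac12+A)-y^{\frac12+A}$, the series of absolute values is $O(Y^{\frac12-A})$.
Unfolding and Lemma~\ref{lem:psi} give $\langle1,\overline{P_\delta}\rangle=0$ and
\begin{equation}\label{e:Pcoeff}
\langle u_j,\overline{P_\delta}\rangle=\rho_j(n)g_\delta(ir_j),\qquad
\langle E_\fa(\cdot,\tfrac12+w),\overline{P_\delta}\rangle=\tau_\fa(\tfrac12+w,n)g_\delta(w)
\quad(0\le\Re w<A).
\end{equation}
So \eqref{e:parseval} and \eqref{e:RS} show that \eqref{e:K} converges absolutely and equals
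\[
\avg_\delta\int_{\Gamma\bsl\HH}\Theta_\delta P_\delta\,\frac{dx\,dy}{y^2}
\]
for $\sigma>1$, and for $\sigma>0$ if $\phi$ is cuspidal. The integrand is
$O(Y^{2-\sigma-A+\epsilon})$, which gives the continuation.

Now let $\frac12<\sigma<A$, and insert \eqref{e:Theta}. By \eqref{e:Pcoeff}, the series
$E_\infty(z,s+\frac12\pm\nu)$ contribute multiples of $g_0(s\pm\nu)$. These vanish, because
$Z_0(s,u)$ has poles at $u=s\pm\nu$. Unfolding $P_\delta$ against the remaining products gives
\eqref{e:Km}. The sum over $m$ may be taken outside the integral. Indeed, for $|m|>2n$ the
substitution $y\mapsto y/|m|$ and the bound $\psi_\delta(t)\ll t^A$ show that the $m$th integrand has
$L^1$-norm $O(|C(m)|\,|m|^{\sigma-1-A+\epsilon})$.
\end{proof}

One term can be evaluated at once. With the second expression in \eqref{e:psi}, the part
$L^{(M)}(2s,\xi)y^s$ of $E_0$ leads to the same integral that produced $Z_\delta(s,u)$. Its
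contribution to $\cK_n$ is therefore
\[
L^{(M)}(2s,\xi)\,C(n)n^{-s}\,\cH_0[1],
\]
which is the first term of $M(s)$ in both theorems. We write $\cK_n'$ for the rest of $\cK_n$.

\section{Integrals of products of Whittaker functions}

In this section, and until \S\ref{ss:general}, we assume that $\frac12<\sigma<\min(A,1)$. For $X>0$
and $\Re u=A$ put
\[
B_{\alpha,\beta}(u;X)=\frac1{2\pi i}\int_{(\sigma_v)}\cG_{\alpha,\beta}(u,v)X^{-v}\,dv.
\]

\begin{lemma}\label{lem:exp}
If $\Re u=A$ and $\frac12+\Re\alpha+\sigma_v>|\Re\beta|$, then
\begin{equation}\label{e:expI}
\int_0^\infty t^{\alpha}e^{-(1+X)t}\,W_{\alpha+\frac12,\beta}(2Xt)\,I_u(t)\frac{dt}t
=\frac{(2X)^{-\alpha}}{\sqrt\pi}B_{\alpha,\beta}(u;X).
\end{equation}
If $\Re u=0$ and $\nu=\frac{k-1}2\geq0$, then
\begin{equation}\label{e:expK}
\int_0^\infty t^{\nu}e^{-(1-X)t}\,W_{-\frac k2,\eta}(2Xt)\,K_u(t)\frac{dt}t
=\frac{\sqrt\pi\,(2X)^{-\nu}}{\Gamma(s+\frac k2)\Gamma(1-s+\frac k2)}B^*(u;X).
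\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{e:IK} to write $e^{-t}I_u(t)$ and $e^{-t}K_u(t)$ as inverse Mellin transforms, on
$\Re v=\sigma_v$ and $\Re v=-\epsilon$ respectively. The double integrals converge absolutely. The
$t$-integrals are \eqref{e:W}, with $a=\alpha+v$ and $a=\nu+v$. The factor $\Gamma(\frac12+v)$
cancels in the first case, and $\Gamma(\frac12-v)$ cancels in the second.
\end{proof}

For Maass forms we need the analogue of \eqref{e:expI} with $w_\alpha(t)=\sqrt t\,K_\alpha(t)$. Put
\[
U_0(X,t)=w_\alpha((1+X)t)\,w_\beta(Xt),\qquad U_1(X,t)=X(1+X)\,t\,\partial_XU_0(X,t).
\]

\begin{lemma}\label{lem:weight}
If $\Re u=A$ and $|\Re\alpha|,|\Re\beta|<\frac12$, then for $\delta=0,1$,
\[
\int_0^\infty U_\delta(X,t)I_u(t)\frac{dt}{t^{3/2}}
=\frac{(-1)^\delta4^uG_\delta(u;\alpha,\beta)}{\sqrt\pi\,\Gamma(\frac12+\alpha+u\pm\beta)}\,
(1+X)^{\alpha+\frac12}X^{-\alpha}B_{\alpha,\beta}(u;X).
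\]
\end{lemma}

\begin{proof}
For any complex $\kappa$, let $f(t)=W_{\kappa,\alpha}(2t)$ and $g(t)=W_{\kappa,\beta}(2t)$. Thus $f$
spans the solutions of
\begin{equation}\label{e:whit}
f''=\Big(1-\frac{2\kappa}t+\frac{\alpha^2-\frac14}{t^2}\Big)f
\end{equation}
that decay at infinity, and similarly for $g$. The product $F=f((1+X)t)\,g(Xt)$ satisfies
\[
t^2F_{tt}-X(1+X)F_{XX}=t^2\big((1+X)f''g-Xfg''\big)
=\Big(t^2+\frac{\alpha^2-\frac14}{1+X}-\frac{\beta^2-\frac14}X\Big)F,
\]
and $\kappa$ has dropped out. Let $T(X)=\int_0^\infty F\,I_u(t)\,t^{-3/2}dt$. We integrate by parts
twice, using $t^2(\partial_t^2-1)(\sqrt tI_u)=(u^2-\frac14)\sqrt tI_u$. There are no boundary terms,
since the integrand decays exponentially at infinity, $F$ and $tF_t$ are bounded at $0$, and
$A>\frac12$. The result is
\[
X(1+X)\,T''=\Big(u^2-\frac14-\frac{\alpha^2-\frac14}{1+X}+\frac{\beta^2-\frac14}X\Big)T.
\]
The substitution $t\mapsto t/X$ shows that $T\ll X^{\frac12-A}\to0$ as $X\to\infty$. Then $T''\to0$
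by the equation, and hence $T'\to0$. The Wronskian of two such solutions is constant, so it is zero.
Thus \emph{the functions $T$ obtained from different $\kappa$ are proportional}. For
$\kappa=\alpha+\frac12$ we have $f(t)=(2t)^{\alpha+\frac12}e^{-t}$. By \eqref{e:expI}, every $T$ is
therefore a multiple of $(1+X)^{\alpha+\frac12}X^{-\alpha}B_{\alpha,\beta}(u;X)$.

This applies to $U_0$, with $\kappa=0$. It also applies to $U_1$, because
$w_\alpha^\pm=t(w_\alpha'\pm w_\alpha)$ solves \eqref{e:whit} with $\kappa=\mp1$, and
\[
2U_1=w_\alpha^+((1+X)t)\,w_\beta^+(Xt)-w_\alpha^-((1+X)t)\,w_\beta^-(Xt).
\]
To find the constant, let $X\to\infty$. Then $U_\delta(X,t/X)\to(t^2\partial_t)^\delta(w_\alpha w_\beta)$.
By dominated convergence and \eqref{e:KK}, the integral in the lemma is asymptotic to
\[
\frac{2^{-u}X^{\frac12-u}}{\Gamma(1+u)}\int_0^\infty t^{u-\frac32}\,(t^2\partial_t)^\delta(w_\alpha w_\beta)\,dt
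=\frac{(-1)^\delta4^uG_\delta(u;\alpha,\beta)}{\sqrt\pi\,\Gamma(1+2u)}\,X^{\frac12-u}.
\]
On the other hand, the pole at $v=u$ gives
$B_{\alpha,\beta}(u;X)\sim X^{-u}\,\Gamma(\frac12+\alpha+u\pm\beta)/\Gamma(1+2u)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:holo} and Theorem~\ref{thm:maass}}\label{s:proof}

It remains to write out the terms of \eqref{e:Km}. Throughout, $t=2\pi ny$.

\subsection{The holomorphic terms}
Here
\[
\cK_m=\frac{C(m)m^\nu}{(2\pi n)^\nu}\int_0^\infty t^\nu e^{-mt/n}E_{n-m}(y)\,\psi_0(t)\frac{dt}t,
\]
with $E_{n-m}$ given by \eqref{e:Elexplicit} and $Z_0$ by \eqref{e:Z}. For $m=n+l>n$, use the first
expression in \eqref{e:psi}, and then \eqref{e:expI} with $X=l/n$. This gives
\[
\cK_{n+l}=i^k(2\pi)^{2s-1}\frac{C(n+l)(n+l)^\nu b(-l)}{l^{1-s+\nu}}\,
\cH\Big[\frac{B_{\nu,\eta}(u;l/n)}{\Gamma(s+\nu\pm u)}\Big].
\]
The series in $S(u)$ converges absolutely on $\Re v=\sigma_v$, so these terms sum to $L_1^+(s)$.

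For $0<m=n-l<n$, the second expression in \eqref{e:psi} and \eqref{e:expK} give
\[
\cK_{n-l}=\frac{i^k(2\pi)^{2s}}{\Gamma(s-\frac k2)\Gamma(1-s+\frac k2)}\,
\frac{C(n-l)(n-l)^\nu b(l)}{l^{1-s+\nu}}\,\cH_0\Big[\frac{B^*(u;l/n)}{\Gamma(s+\nu\pm u)}\Big].
\]
By the reflection formula, these terms sum to $L_1^-(s)$.

Finally, the second expression in \eqref{e:psi} gives
\[
\cK_n'=b(0)\,\frac{i^k\pi2^{2-2s}\Gamma(2s-1)}{\Gamma(s\pm\frac k2)}\,\frac{C(n)}{n^{1-s}}\,
\cH_0\Big[\frac{Z_0(1-s,u)}{Z_0(s,u)}\Big].
\]
If $b(0)\ne0$ then $k$ is even, and $i^k\pi/(\Gamma(s-\frac k2)\Gamma(1-s+\frac k2))=\sin\pi s$. By
\eqref{e:Z} and \eqref{e:Lambda}, $\cK_n'$ is the second term of $M(s)$.

\subsection{The nonholomorphic terms}
For real $x\ne0,1$ put
\[
p=w_\nu(|x|t),\qquad q=w_\eta(|1-x|t),\qquad V_0=pq,\qquad V_1=t^2\big(x\,p\,q_t-(1-x)\,p_t\,q\big).
\]
We have $W_{0,\eta}(2t)=\sqrt{2/\pi}\,w_\eta(t)$. So for $m\ne0,n$, \eqref{e:Elexplicit} and
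\eqref{e:Z} give
\begin{align}
\cK_m&=(2\pi)^{2s-1}n^{s-1}C(m)\,b(n-m)\,\Psi(m/n),\label{e:KmPsi}\\
\Psi(x)&=\frac{\sqrt\pi}{4^s}\,|x|^{-\frac12}|1-x|^{s-1}\sum_{\delta=0,1}\int_0^\infty
V_\delta\;\cH\Big[\frac{I_u(t)}{G_\delta(\eta;\nu,u)}\Big]\frac{dt}{t^{3/2}}.\label{e:Psi}
\end{align}
The sums over $\delta$ are all evaluated by one identity:
\begin{equation}\label{e:ratio}
\frac{G_\delta(a;\eta,c)}{G_\delta(\eta;a,c)}
=\frac{4^{s-a}}{2\pi}\,\Gamma(1-s+a\pm c)\big(\cos\pi c-(-1)^\delta\cos\pi(s-a)\big).
\end{equation}
To verify it, cancel the two common gamma factors, and apply
\[
\frac{\Gamma(\frac{\delta+z}2)}{\Gamma(\frac{\delta+1-z}2)}
=\frac{2^{1-z}}{\sqrt\pi}\,\Gamma(z)\cos\frac{\pi(z-\delta)}2
\qquad\text{at } z=1-s+a+c \text{ and } z=1-s+a-c.
\]

\emph{The terms $m>n$ and $m<0$.} Let $X>0$. At $x=1+X$ we have $V_\delta=U_\delta$ with
$(\alpha,\beta)=(\nu,\eta)$. At $x=-X$ we have $V_\delta=(-1)^\delta U_\delta$ with
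$(\alpha,\beta)=(-\eta,\nu)$. So Lemma~\ref{lem:weight}, and \eqref{e:ratio} with $(a,c)=(u,\nu)$, give
\begin{align}
\Psi(1+X)&=-(1+X)^\nu X^{s-1-\nu}\,\cH\Big[\frac{\cos\pi(s-u)}\pi\,
\frac{\Gamma(1-s-\nu+u)}{\Gamma(s+\nu+u)}\,B_{\nu,\eta}(u;X)\Big],\label{e:Psi+}\\
\Psi(-X)&=\frac{\cos\pi\nu}\pi\,X^{s-1}\,\cH\big[B_{-\eta,\nu}(u;X)\big].\label{e:Psi-}
\end{align}
Summing \eqref{e:KmPsi} over $m>n$ and over $m<0$, we obtain $L_1^+(s)$ and $L_2(s)$.

\emph{The terms $0<m<n$.} For $|x|<1$, the right side of \eqref{e:Psi} is holomorphic in $x$ except
through $|x|^{-1/2}p=\sqrt t\,K_\nu(|x|t)$. Hence $\Psi(-X)$ continues to $0<|X|<1$,
$|\arg X|\le\pi$. The integral still converges there, since the exponential factor of the integrand
is at most $e^{-2(1-|X|)t}$. The connection formula
$K_\nu(e^{\pi i}z)+K_\nu(e^{-\pi i}z)=2\cos(\pi\nu)K_\nu(z)$ \cite[10.34.2]{DLMF} now gives
\[
2\cos(\pi\nu)\,\Psi(x)=\Psi(-X)\big|_{X=e^{\pi i}x}+\Psi(-X)\big|_{X=e^{-\pi i}x}\qquad(0<x<1).
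\]
Formula \eqref{e:Psi-} remains valid up to $\arg X=\pm\pi$, because $\sigma>\frac12$ and
$\cG_{-\eta,\nu}(u,v)\ll e^{O(|u|)}|v|^{-2\sigma}e^{-\pi|\Im v|}$. The two values of $X^{s-1-v}$ add up
to $-2x^{s-1-v}\cos\pi(s-v)$. Thus $\Psi(x)=-x^{s-1}\cH[F_1(u;x)]$, and we obtain $L_1^-(s)$.

\emph{The term $m=n$.} The factor multiplying $b(l)$ in \eqref{e:El} is continuous in the real
variable $l$, and is $O(y^{1-\sigma})$ uniformly in $l$. The same is true after applying
$y\partial_y$. So \eqref{e:KmPsi} holds for $\cK_n'$, with $\Psi(1)=\lim_{X\to0}\Psi(1+X)$. In
\eqref{e:Psi+}, move the $v$-line to the left, just past the first pole $v=s-1-\nu$. Only the residue
survives as $X\to0$, so
\[
\Psi(1)=-\Gamma(2s-1)\,\cH\Big[\frac{\cos\pi(s-u)}\pi\,\frac{\Gamma(1-s+u\pm\nu)}{\Gamma(s+u\pm\nu)}\Big].
\]
By \eqref{e:Lambda}, $\cK_n'$ is the second term of $M(s)$.

\emph{The term $m=0$.} The part $c^+y^{\frac12+\nu}$ of $\phi_0$ contributes
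$\big(-(\frac12+\nu)t/s\big)^\delta c^+y^{\frac12+\nu}E_n$ to $[\phi_0,E_n]_\delta$. By the second
expression in \eqref{e:psi} and by \eqref{e:KK}, its contribution to $\cK_0$ is
\[
c^+b(n)n^{s-1-\nu}\,\frac{\pi^{2s-\frac12-\nu}}{\Gamma(\frac12+\nu)}\,
\cH_0\Big[\sum_{\delta=0,1}(-1)^\delta\frac{G_\delta(\nu;\eta,u)}{G_\delta(\eta;\nu,u)}\Big].
\]
This is $M^+(s)$, by \eqref{e:ratio} with $(a,c)=(\nu,u)$. Replacing $(c^+,\nu)$ by $(c^-,-\nu)$
gives $M^-(s)$.

\subsection{The full range of $s$ and $h$}\label{ss:general}
Both theorems are now proved for damped $h$ and $\frac12<\sigma<\min(A,1)$. To finish, we check that
their right sides converge under the original hypotheses.

Let $\epsilon>0$. We claim that in the two theorems every argument of $\cH$ is
$O(|u|^\epsilon|\cos\pi u|)$, and every argument of $\cH_0$ is $O(|u|^\epsilon)$, as
$|\Im u|\to\infty$. The bounds are locally uniform for $s$ in a neighbourhood of
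$\frac12\le\sigma<A$.

For $M$ and $M^\pm$ this is Stirling's formula. Put $r=|\Im u|$ and $r'=|\Im v|$. Stirling's formula
also gives $B^*(u;X)\ll e^{-\pi r}$, which settles the holomorphic $L_1^-$. On $\Re u=A$,
$\Re v=\sigma_v$ it gives
\begin{equation}\label{e:stirling}
\cG_{\alpha,\beta}(u,v)\ll
\frac{(1+|r-r'|)^{A-\sigma_v-\frac12}\,(1+r')^{2\Re\alpha+2\sigma_v}}{(1+r+r')^{A+\sigma_v+\frac12}}\,
e^{-\pi\max(0,\,r'-r)}.
\end{equation}
Hence $\int|\cG_{\alpha,\beta}(u,v)|\,|dv|\ll|u|^{2\Re\alpha}$ for both of our pairs $(\alpha,\beta)$.
This settles $L_2$. It also settles $L_1^+$, where the factor multiplying $S(u)$ is
$O(|u|^{1-2\sigma-2\Re\nu}e^{\pi r})$.

For $F_1$, let $0<x<1$ and write the integrand as $J(v)x^{-v}$. Then
\[
\frac{J(v-1)}{J(v)}=\frac{v^2-u^2}{(v-s)^2-\nu^2}=1+O\Big(\frac{|u|^2+|v|}{|v|^2}\Big),
\]
provided $\sigma_v\ne\sigma+|\Re\nu|$, as we may assume. For $\sigma>\frac12$, shifting the contour one
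unit to the left gives
\[
(1-x^{-1})F_1(u;x)=\frac1{2\pi i}\int_{(\sigma_v)}\big(J(v)-J(v-1)\big)x^{-v}\,dv.
\]
If $\nu$ is real there may be one additional residue, which is holomorphic in $s$ and of polynomial
size in $u$. By \eqref{e:stirling}, the last integral converges absolutely for $0<\sigma<\sigma_v$ and
is $O(|u|^{1-2\sigma}e^{\pi r})$. This continues $F_1$ across $\sigma=\frac12$ and proves the claim.
The indentations needed for $\sigma\ge1$ affect only bounded parts of the contours.

Since $h(r)\ll(1+|r|)^{-2-\epsilon}$ for some $\epsilon>0$, the right sides of both theorems converge
absolutely and are meromorphic in a neighbourhood of $\frac12\le\sigma<A$. For damped $h$, the theorems
follow by analytic continuation. For general $h$, apply them to $h(r)e^{-cr^2}$ and let $c\to0^+$. By
dominated convergence, the right sides tend to those for $h$, locally uniformly in $s$ away from poles.
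By the maximum principle this includes $s=\frac12$, where the poles of the two terms of $M(s)$ cancel.
So the limit \eqref{e:limit} exists and has the stated value. \qed

\end{document}
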